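# Topological phases of many entangled qudits: all fractions up to the determinant bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entangled state that returns to itself under local special unitary evolution can acquire a phase that is restricted to a fraction of $2\pi$. For qubits, the allowed fractions have been listed for up to seven particles. Here we determine them for any number $n$ of particles of arbitrary bounded dimensions, up to a quasi-polynomial factor in the denominator. No denominator exceeds a constant times a certain maximal determinant $\Delta$. Conversely, every fraction with denominator at most $\Delta e^{-C\ln^3 n}$ is the purely geometric phase of a maximally entangled state. We evaluate $\Delta$ up to a factor $e^{o(n)}$. We also show that if any state has a topological phase with denominator $m$, then maximally entangled states with $O(\ln n)$ more particles realize all denominators up to $m$.

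## INTRODUCTION

A belt whose buckle has been turned once cannot be untwisted with the buckle held fixed, although a belt turned twice can. The belt counts turns modulo two, and so does an entangled pair of qubits. How far can many entangled particles count?

The count is kept by a *topological phase*. If each particle undergoes special unitary (SU) evolution and the joint state returns to itself, entanglement may confine the global phase to a discrete set. Milman and Mosseri [1] found the values $0$ and $\pi$ for two qubits, and these were observed with light and in NMR [2,3]. Oxman and Khoury [4] obtained the multiples of $2\pi/d$ for two $d$-level systems (qudits).

Johansson *et al.* [5] turned the multi-qubit problem into a combinatorial one, related to the balanced states of Osterloh and Siewert [6], and solved it by computer for up to seven qubits. The connection with invariant polynomials was developed in Ref. [7]. Sjöqvist's review [8] records that only partial results were available from eight qubits on. It also names the relation to the invariants of stochastic local operations and classical communication (SLOCC) as an open problem.

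Related questions have been studied for matrices of zeros and ones. Håstad [9] and Alon and Vũ [10] showed that linear systems of order $n$ with such coefficients can encode integers of size $n^{n/2}e^{-O(n)}$. Shah [11] proved that their determinants cover an interval of length $\Omega(2^n/n)$.

The closest work is the recent Ref. [12]. It realizes every integer up to Hadamard's bound, divided by $e^{O(n^{0.525}\ln n)}$, as the denominator of a non-negative solution of a binary system. The construction starts from quadratic characters, and the loss comes from gaps between primes. This is a classical counterpart of the qubit problem, so we claim no novelty for the qubit growth rate at accuracy $e^{o(n)}$.

The objective of this paper is to find the allowed phases to quasi-polynomial accuracy, for every number of particles and for arbitrary, possibly unequal, bounded local dimensions. The next section states the results and proves the upper bound. We then construct the states, evaluate the maximal determinant, and derive consequences for SLOCC invariants. The paper ends with some questions that remain open.

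## TOPOLOGICAL PHASES AND DETERMINANTS

Consider $n\ge2$ qudits of dimensions $2\le d_k\le D$. Constants and error terms depend only on $D$ unless otherwise stated. Put

$$N=1+\sum_{k=1}^n(d_k-1),\qquad L=\operatorname{lcm}(d_1,\dots,d_n).$$

We measure phases in units of $2\pi$. The phases of the cyclic local evolutions of a state $|\psi\rangle$ form the closed group

$$\Gamma(\psi)=\Big\{\chi\in\mathbb R/\mathbb Z:\ U|\psi\rangle=e^{2\pi i\chi}|\psi\rangle\ \text{for some } U\in\bigotimes_k\mathrm{SU}(d_k)\Big\}.$$

This group is either the whole circle or finite and cyclic. In the second case its elements are the topological phases of the state [5].

A state is *maximally entangled* if all its one-qudit reduced states are maximally mixed. Every traceless local Hamiltonian then has zero expectation value, so all phases acquired under local SU evolution are purely geometric. They are also topological. Indeed, if $\Gamma(\psi)$ were the circle, the Lie algebra of the compact group that fixes the ray of $|\psi\rangle$ would supply a traceless local Hamiltonian with $H|\psi\rangle=|\psi\rangle$.

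Let $\mathcal P$ be the set of topological phases of all states, and let $\mathcal P_{\rm ME}$ be that of the maximally entangled states. We compare these with the Farey sets

$$\mathcal F(Q)=\{j/m \bmod 1:\ j,m\in\mathbb Z,\ 1\le m\le Q\}.$$

Product basis states are labelled by strings $s=(s_1,\dots,s_n)$ with letters $0\le s_k<d_k$. Define $v(s)\in\{0,1\}^N$ to have first entry $1$, followed by one block for each qudit, with entries $[s_k=a]$ for $a=1,\dots,d_k-1$. The bracket is $1$ if the statement holds and $0$ otherwise. These vectors span $\mathbb R^N$. Their average $c$ has first entry $1$ and entries $1/d_k$ in block $k$.

A *design* is an $N\times N$ matrix $A$ whose columns have the form $v(s)$. Let

$$\Delta=\max_A|\det A|.$$

For qubits, $\Delta$ is the largest determinant of an $n\times n$ matrix of zeros and ones.

### Main results

**Theorem 1.** There is a constant $C$ such that, for all $n$ and all $d_1,\dots,d_n\le D$,

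$$\mathcal F\big(\Delta e^{-C\ln^3n}\big)\subseteq\mathcal P_{\rm ME}\subseteq\mathcal P\subseteq\mathcal F(L\Delta).\tag{1}$$

Each phase in the first set is acquired by a maximally entangled state that has at most $N$ product terms and is entangled across every bipartition.

**Theorem 2.** Suppose that $\mathcal P$ contains a fraction with reduced denominator $m$. Add at least $C\ln n$ qudits of any one dimension $2\le d\le D$. Then $\mathcal F(m)\subseteq\mathcal P_{\rm ME}$ for the enlarged system.

**Theorem 3.** Let $B=N^{N/2}\big/\prod_k d_k^{d_k/2}$. Then

$$Be^{-o(n)}\le\Delta\le B.$$

If all dimensions are equal, $o(n)$ can be replaced by $O(n^{3/5})$.

Since $|\mathcal F(Q)|\sim3Q^2/\pi^2$, the number of topological phases is $\Delta^2e^{O(\ln^3n)}$. For $n$ qudits of dimension $d$ this gives

$$|\mathcal P|=\left[\frac{(d-1)^{d-1}}{d^{\,d}}\,n^{d-1}\right]^ne^{O(n^{3/5})}.\tag{2}$$

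### The upper bound

A diagonal local SU operator acts as $|s\rangle\to e^{2\pi if(s)}|s\rangle$, where

$$f(s)=\sum_kf_k(s_k),\qquad \sum_af_k(a)=0.$$

We call such $f$ and $f_k$ *traceless*. The traceless $f$ are exactly the functions $\varphi\cdot v(s)$ with $\varphi\cdot c=0$. The following lemma builds on the diagonalization method of Ref. [5]. By the invariant factors of a matrix we mean the diagonal entries of its Smith normal form.

**Lemma 1.** If $\Gamma(\psi)$ has finite order $m$, then $m$ divides $Le$, where $e$ is the largest invariant factor of some nonsingular design. In particular, $m\le L\Delta$.

*Proof.* Choose local bases that diagonalize an operator with phase $1/m$, and let $S$ be the set of strings that occur in $|\psi\rangle$. There is then a traceless $f$ with $f(s)\equiv1/m\pmod1$ on $S$.

Suppose that $c$ is not in the span of $v(S)$. Then some $\varphi$ has $\varphi\cdot v(s)=0$ on $S$ and $\varphi\cdot c=1$. The function $1-\varphi\cdot v(s)$ is traceless and equals $1$ on $S$. Its real multiples give every phase, which is a contradiction.

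Hence $c$ lies in the span. Choose a basis of that span from $v(S)$, and extend it to a nonsingular design $A$. Both $eA^{-1}$ and $Lc$ are integral. The vector $z=LeA^{-1}c$ is therefore integral, is supported on strings of $S$, and has sum $Le$. As $\sum_sz_sf(s)=0$, we obtain $Le/m\in\mathbb Z$. ∎

### Example: a few qubits

For $n=2,3,4$ qubits one has $\Delta=1,2,3$, so the denominators are at most $2,4,6$. The phases $\pi$, $\pi/2$, and $\pi/3$ of Ref. [5] attain these bounds.

## MAXIMALLY ENTANGLED STATES WITH A PRESCRIBED PHASE

The construction has three ingredients:

1. A few extra qudits can impose any linear equation with small coefficients on the weights of the terms in a state.
2. A design with few nontrivial invariant factors allows a few such equations to encode any integer up to its determinant.
3. Such designs exist with nearly maximal determinant.

### Registers

The first step is to write a random integer in terms of letters that are individually uniform.

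**Lemma 2.** Let $Y$ be an integer-valued random variable with mean zero and $|Y|\le2^\ell$, and let $d\ge2$. On an enlarged probability space there are $2d(\ell+1)$ random letters $t_\beta$, each uniform on $\{0,\dots,d-1\}$, and traceless functions $g_\beta$ such that

$$Y=\sum_\beta g_\beta(t_\beta).$$

*Proof.* Put $Y_0=Y$. Obtain $Y_{i+1}$ by halving $Y_i$ and, if necessary, rounding up or down according to a fair coin. Then $Y_i$ has mean zero and $|Y_i|\le2^{\ell-i}$. The digits $b_i=Y_i-2Y_{i+1}$ for $i<\ell$, and $b_\ell=Y_\ell$, lie in $\{0,\pm1\}$ and have mean zero. They satisfy $Y=\sum_i2^ib_i$.

Split each digit into $d$ parts by giving its whole value to one part chosen uniformly at random, and zero to the others. A part $b$ equals $+1$ and $-1$ with the same probability $\alpha\le1/(2d)$. Define two letters as follows.

- If $b=1$, let $t=0$ and let $t'$ be a uniform nonzero letter.
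- If $b=-1$, exchange these roles.
- If $b=0$, let $t=t'$. The common letter is $0$ on a subevent of total probability $1/d-\alpha$, and is a uniform nonzero letter otherwise.

The last prescription is possible because $1/d-\alpha\le1-2\alpha$. Both letters are uniform, and $b=g(t)-g(t')$ for the traceless function $g(t)=[t=0]-1/d$. Summing over parts and digits proves the claim. ∎

### From weights to phases

A *scheme* consists of a finite set $\Omega$, a string $s(\omega)$ for each $\omega\in\Omega$, and integer-valued functions $Y_\nu$ on $\Omega$. Strings may be repeated. A *solution* is a real vector $(w_\omega)$, with total $W=\sum_\omega w_\omega$, such that

$$\sum_\omega w_\omega\,v(s(\omega))=Wc,\qquad \sum_\omega w_\omega Y_\nu(\omega)=0\quad\text{for all }\nu.\tag{3}$$

The first condition says that the letters of each qudit carry equal weight. The others are *constraints*. A constraint with $|Y_\nu|\le2^\ell$ has *cost* $\ell+1$, and the cost of the scheme is the sum of these costs.

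**Lemma 3.** Suppose that a scheme of cost $K$ has a nonzero non-negative solution, and that $m$ divides the total of every integer solution. Add $R\ge2dK+D+1$ qudits of dimension $d\le D$. Then the enlarged system has a maximally entangled state with topological phase $1/m$. The state can be chosen to have the two further properties in Theorem 1.

*Proof.* The integer solutions form the kernel of the homomorphism on $\mathbb Z^\Omega$ whose components are

$$\sum_\omega w_\omega\big([s_k(\omega)=a]-[s_k(\omega)=0]\big)\quad\text{and}\quad\sum_\omega w_\omega Y_\nu(\omega).$$

The character $w\mapsto W/m\bmod1$ vanishes on this kernel, so it factors through the image. Since $\mathbb R/\mathbb Z$ is divisible, it extends to the whole target lattice. Evaluating on unit vectors gives traceless $f_k$ and real numbers $\lambda_\nu$ with

$$\sum_kf_k(s_k(\omega))+\sum_\nu\lambda_\nu Y_\nu(\omega)\equiv\frac1m\pmod 1\qquad\text{for all }\omega.\tag{4}$$

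Normalize the non-negative solution to a probability distribution on $\Omega$. Each letter $s_k(\omega)$ is then uniform, and each $Y_\nu$ has mean zero. Apply Lemma 2 to every constraint, and store the resulting letters in $2dK$ new qudits, with traceless functions $\lambda_\nu g_\beta$. By Eq. (4), we obtain a random string $x$ with uniform letters on which a traceless function always equals $1/m$ modulo $1$.

Next we remove one-qudit coherences. Let $\tau$ be an independent uniform letter, and let $\kappa(x)$ be the sum of the letters of $x$ modulo $D$. Append the $D$ letters

$$\tau+[\kappa(x)=j]\bmod d,\qquad j=0,\dots,D-1,$$

and give each remaining new qudit the letter $\tau$. All these letters are uniform, and we assign them the zero function.

Any two of the completed strings differ in at least two places. If their parts $x$ agree, all appended letters differ. If these parts differ in exactly one place, their checksums differ. An appended letter then differs too, whether or not $\tau$ is the same.

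By Carathéodory's theorem, there is a distribution $P$ with uniform letters on a subset of the completed strings whose vectors $v$ are linearly independent. Consider

$$|\psi\rangle=\sum_x\sqrt{P(x)}\,|x\rangle,$$

where the sum runs over this subset. Its one-qudit reduced states are diagonal and uniform, so it is maximally entangled. The local evolution $e^{2\pi itf}$, $0\le t\le1$, with $f$ the traceless function just constructed, returns it with phase $1/m$.

Linear independence bounds the number of terms by the value of $N$ for the enlarged system. It also excludes factorization across a bipartition. Each factor would have at least two terms, and their four products would satisfy $v(a,b)+v(a',b')=v(a,b')+v(a',b)$. ∎

### Example: a phase that decreases linearly

For $n\ge3$ qubits, take the string $11\ldots1$ and the $n$ strings with a single $1$, without constraints. Equation (3) forces the weights to be $(n-2)u,u,\dots,u$, with total $2(n-1)u$. This reproduces the phase $\pi/(n-1)$ of Ref. [5]. We next use constraints to force much larger totals.

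### Encoding a prescribed denominator

Reducing integer rows modulo a row lattice, and encoding them by logarithmically many binary equations, are devices that also appear in Ref. [12] and in work of Shitov quoted there. We combine the first device with a mixed-radix expansion. Lemma 2 takes the place of the second.

**Lemma 4.** Let $e_1,\dots,e_r$ be any $r\ge1$ of the invariant factors of a nonsingular design $A$. For every integer $1\le m\le Le_1\cdots e_r$ there is a scheme of cost $O(r\ln N)$ that satisfies the hypotheses of Lemma 3.

*Proof.* **Auxiliary vectors.** Write $A=V'EV$ with $V,V'$ unimodular and $E$ diagonal, with $e_1,\dots,e_r$ in the first $r$ positions. Let $\xi_i\in[0,1)^N$ be the fractional part of column $i$ of $V^{-1}$ divided by $e_i$. Let $y_i$ be row $i$ of $V$. Then

$$A\xi_j\in\mathbb Z^N,\qquad y_i\cdot\xi_j\equiv\delta_{ij}/e_i\pmod1.$$

Adding integer combinations of rows of $A$ to $y_i$ preserves these congruences. We may therefore take $y_i$ to be a combination of the rows with coefficients in $[0,1)$, so that its entries lie in $[0,N]$.

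Expand

$$m=\rho_1+e_1\rho_2+e_1e_2\rho_3+\dots+e_1\cdots e_{r-1}\rho_r,\tag{5}$$

with integers $0\le\rho_i<e_i$ for $i<r$ and $0\le\rho_r\le Le_r$. Let $\xi_0\in[0,1)^N$ be the fractional part of $-\sum_i\rho_i\xi_i$. Then $A\xi_0$ is integral, and

$$y_i\cdot\xi_j=q_{ij}+\frac{\delta_{ij}}{e_i}\quad(j\ge1),\qquad y_i\cdot\xi_0=q_{i0}-\frac{\rho_i}{e_i},\tag{6}$$

for integers $q_{ij}$ with $|q_{ij}|\le N^2+L$. The sum $\sigma_j$ of the entries of $\xi_j$ is the first entry of $A\xi_j$. It is thus an integer smaller than $N$.

**Strings.** Put $T=LN$ and define

$$h_j=Tc-A\xi_j\quad(0\le j\le r),\qquad h_*=Tc.$$

Read each of these vectors as a table of counts for the letters of each qudit. The first entry is the common total, and it determines the count of the letter $0$. All counts are integers. They are non-negative, because $T/d_k\ge N$ and $A\xi_j$ contributes less than $N$ to each count. The totals lie between $1$ and $T$.

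Such a table can be decomposed greedily into strings. If the remaining total is $H$, every qudit has a letter with count at least $\lceil H/D\rceil$. Subtract $\lceil H/D\rceil$ copies of the string formed by these letters. The process ends after $J=O(\ln N)$ steps, with multiplicities $a_1,\dots,a_J$ and $a_J=1$. By construction, the integers

$$\gamma_t=Da_t-(a_t+\dots+a_J)$$

lie in $[0,D-1]$.

Let $\Omega$ consist of the $N$ columns of $A$, with weights $z=(z_1,\dots,z_N)$, and one group of strings for each of the $r+2$ tables.

**Constraints.** Within each group, impose

$$Dw_t-(w_t+\dots+w_J)-\gamma_tw_J=0\qquad(1\le t<J).\tag{7}$$

By downward induction, these equations are equivalent to $w_t=a_tw_J$ for all $t$. Denote the last weights of the groups by $u_0,\dots,u_r,u_*$. The group with table $h_j$ then contributes $u_jh_j$ to the first condition of Eq. (3).

With the convention $u_{r+1}=0$, impose also

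$$\sum_iz_i=\sum_{j=0}^r\sigma_ju_j,\tag{8}$$

$$y_i\cdot z-\sum_{j=0}^rq_{ij}u_j=u_{i+1}\qquad(1\le i\le r),\tag{9}$$

$$u_0+\dots+u_r+u_*=(r+1)u_1.\tag{10}$$

There are $O(r\ln N)$ constraints of the form (7), each with coefficients bounded by $D$. The other $r+2$ constraints have coefficients $O(N^2)$. The total cost is $O(r\ln N)$.

**Solutions.** Given Eq. (7), the first condition of Eq. (3) reads

$$A\Big(z-\sum_{j=0}^ru_j\xi_j\Big)=\big[W-T(u_0+\dots+u_r+u_*)\big]c.$$

The first component of the left side vanishes by Eq. (8), so the square bracket vanishes. Using Eq. (10), we find

$$z=\sum_{j=0}^ru_j\xi_j,\qquad W=T(r+1)u_1.\tag{11}$$

Substituting Eqs. (6) and (11) into Eq. (9) gives

$$u_i=\rho_iu_0+e_iu_{i+1}\qquad(1\le i\le r).\tag{12}$$

Equation (5) now yields $u_1=mu_0$. Every integer solution therefore has total $T(r+1)mu_0$, which is divisible by $m$.

Conversely, take $u_0=1$ and define $u_r,\dots,u_1$ by Eq. (12). These numbers lie between $0$ and $u_1=m$, so Eq. (10) defines $u_*\ge0$. Define $z\ge0$ by Eq. (11), and the other weights by Eq. (7). This is a nonzero non-negative solution. ∎

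### Designs with few nontrivial invariant factors

An optimal design may have many nontrivial invariant factors. We remove most of them by changing a few letters in each column, at a rate that increases from column to column. The argument uses Odlyzko's bound for the probability of lying in a subspace [13]. It also tracks a list of troublesome primes, as in work on cokernels of random matrices [14].

**Lemma 5.** There is a design with $|\det A|\ge\Delta e^{-O(\ln^2N)}$ that has only $O(\ln N)$ invariant factors different from $1$.

*Proof.* Put $\eta=3D^2\ln N$ and start from an optimal design. We replace columns $j=1,2,\dots$ in turn, as long as $j\le N-8\eta$. After step $j$ the matrix will be nonsingular, and its first $j$ columns will have rank at least $j-1$ modulo every prime.

At step $j$, let $\mathcal D(s)$ be the determinant of the current matrix with column $j$ replaced by $v(s)$. Let $s^*$ maximize $|\mathcal D|$. Changing the sign of $\mathcal D$ if necessary, we assume that $\mathcal D(s^*)>0$.

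Form a random string $s$ from $s^*$ by resampling each letter uniformly and independently with probability

$$\varepsilon_j=\frac{\eta}{N-j}\le\frac18.$$

The mean of $v(s)$ is $(1-\varepsilon_j)v(s^*)+\varepsilon_jc$. Since $\mathcal D$ is linear in $v(s)$, the non-negative variable $\mathcal D(s^*)-\mathcal D(s)$ has mean at most $2\varepsilon_j\mathcal D(s^*)$. Markov's inequality shows that

$$\mathcal D(s)\ge(1-4\varepsilon_j)\mathcal D(s^*)\tag{13}$$

with probability at least $1/2$.

Call a prime $p$ *critical* if the first $j-1$ columns are dependent modulo $p$. All critical primes divide one nonzero minor of these columns. That minor is at most $N!\le2^{N^2}$ in modulus, so there are at most $N^2$ critical primes.

Fix such a prime. The linear forms over $\mathbb F_p$ that annihilate the first $j-1$ columns form a space of dimension at least $N-j+1$. Choose a basis whose last nonzero entries are in distinct positions. These positions meet at least $(N-j)/D$ qudit blocks. Select one basis form for each such block.

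Now reveal the letters of $s$ in order. The form selected for block $k$ depends only on $s_1,\dots,s_k$. Given the earlier letters, it is a nonconstant function of $s_k$. It is therefore nonzero with conditional probability at least $\varepsilon_j/D$. Hence $v(s)$ lies in the span of the earlier columns modulo $p$ with probability at most

$$(1-\varepsilon_j/D)^{(N-j)/D}\le e^{-\eta/D^2}=N^{-3}.$$

The probability that this happens for some critical prime is at most $1/N<1/2$. Some string thus satisfies Eq. (13) and increases the rank modulo every critical prime. We use it as column $j$. For the other primes, the earlier columns already have rank $j-1$. This completes the step.

The final determinant has modulus at least

$$\Delta\prod_j(1-4\varepsilon_j)\ge\Delta\,e^{-8\eta(1+\ln N)}.$$

Modulo every prime, the final matrix has corank at most $8\eta+2$. The largest of these coranks equals the number of invariant factors different from $1$. ∎

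### Proofs of Theorems 1 and 2

The last inclusion in Eq. (1) is Lemma 1. For the first we may assume that $n$ is large, since increasing $C$ makes the first set empty for bounded $n$.

At least $n/D$ qudits have a common dimension $d$. Set aside $R=\lceil C_1\ln^2n\rceil$ of them, and let $\Delta_0$ be the maximal determinant of the remaining system. Expand an optimal design of the full system along the $R(d-1)$ rows of the qudits set aside. This gives at most $N^{RD}$ terms, each bounded by $\Delta_0$. Thus

$$\Delta_0\ge\Delta N^{-RD}=\Delta e^{-O(\ln^3n)}.$$

Lemma 5 gives a design of the remaining system whose determinant has modulus at least $\Delta e^{-O(\ln^3n)}$. This modulus is the product of $r=O(\ln n)$ invariant factors. For every $m$ up to this value, Lemma 4 gives a scheme of cost $O(\ln^2n)$.

If $C_1$ is large enough, Lemma 3 implements the scheme with the $R$ qudits set aside. The resulting state has the phase $1/m$, and hence all its multiples. This proves Theorem 1.

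Under the hypothesis of Theorem 2, Lemma 1 gives a nonsingular design with an invariant factor $e$ such that $m\le Le$. Lemma 4 with $r=1$ gives a scheme of cost $O(\ln n)$ for every $m'\le m$. Lemma 3 then proves Theorem 2. ∎

## THE MAXIMAL DETERMINANT

We now prove Theorem 3. In block $k$ of each column of a design $A$, replace the indicators by $e^{2\pi ias_k/d_k}$, $a=1,\dots,d_k-1$. Call the resulting matrix $F$.

This change of rows is block triangular. Its block $k$ has the same determinant as the $d_k\times d_k$ Fourier matrix, of modulus $d_k^{d_k/2}$. All entries of $F$ have modulus one, so Hadamard's inequality gives

$$\frac{|\det A|}{B}=\frac{|\det F|}{N^{N/2}}\le1.\tag{14}$$

It remains to bound the defect $\delta=\ln(B/\Delta)$.

Adding a qudit cannot decrease $\Delta$. To see this, give the old strings the letter $0$ and add one string for each nonzero letter, which produces a block triangular design. If a subsystem has parameter $N'$ and defect $\delta'$, then $B$ exceeds its value for the subsystem by a factor of at most $N^{N-N'}$. Therefore

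$$\delta\le\delta'+(N-N')\ln N.\tag{15}$$

### Equal dimensions

Write $\delta_d(N)$ for the defect when all dimensions equal $d$, so that $N\equiv1\pmod{d-1}$. We use an approximate version of the difference-matrix construction of orthogonal arrays [15].

Let $p\equiv1\pmod{d(d-1)}$ be prime, and let $\zeta=e^{2\pi i/d}$. Choose a multiplicative character of order $d$ modulo $p$. Write it as $\zeta^{\mu(x)}$ for $x\ne0$, and put $\mu(0)=0$.

Take an optimal design with $p$ strings $s^{(j)}$, $j\in\mathbb Z_p$, and with matrix $F'$. Add $p$ qudits, indexed by $k\in\mathbb Z_p$, and form the $dp$ strings

$$\Big(s^{(j)};\ \big(t+\mu(j-k)\bmod d\big)_{k\in\mathbb Z_p}\Big),\qquad j\in\mathbb Z_p,\ t\in\mathbb Z_d.$$

They form a design with $N=p+p(d-1)=dp$. A unitary Fourier transform in $t$ makes its matrix $F$ block diagonal. The blocks are $\sqrt d\,F'$ and $\sqrt d\,G_a$ for $a=1,\dots,d-1$, where

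$$(G_a)_{kj}=\zeta^{a\mu(j-k)}.$$

Each $G_a$ is the identity plus the circulant matrix of a nontrivial character. One eigenvalue is $1$, and each of the others is $1$ plus a Gauss sum of modulus $\sqrt p$. Hence

$$|\det G_a|\ge(\sqrt p-1)^{p-1}=p^{p/2}e^{-O(\sqrt p)},$$

and Eq. (14) gives

$$\delta_d(dp)\le\delta_d(p)+O(\sqrt p).$$

For any fixed modulus and all large $x$, the interval $[x-x^{0.59},x]$ contains a prime congruent to $1$. This follows from Ref. [16], which allows any exponent above $0.55$. Taking $x=N/d$ and using Eq. (15), we obtain

$$\delta_d(N)\le\delta_d(p)+O(N^{0.59}\ln N),\qquad p\le N/2.$$

Iteration gives $\delta_d(N)=O(N^{3/5})$, with a constant that depends on $d$.

### Unequal dimensions

Here we use the replacement method for mixed arrays [15]. Fix $M>1$ with $M\equiv1\pmod{D!}$. Group the qudits of each dimension $d$ into bundles of $(M-1)/(d-1)$. The qudits left over contribute less than $DM$ to $N$. The number of bundles is $n'\le N/(M-1)$.

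Take an optimal design for $n'$ qudits of dimension $M$. Its defect is $O_M(N^{3/5})$. In each position, replace the $M$ letters by the $M$ strings of an optimal design for the corresponding bundle.

This multiplies $F$ by a block triangular matrix. The block of a bundle is found by expanding the rows of its own matrix $F$ in characters of $\mathbb Z_M$. By Eq. (14), the determinant of this block has modulus $e^{-\delta_d(M)}$. Together with Eq. (15), this gives

$$\delta\le O_M(N^{3/5})+\frac{N}{M-1}\,O(M^{3/5})+DM\ln N,$$

where the constant in the middle term is independent of $M$. Letting first $N$ and then $M$ tend to infinity shows that $\delta=o(n)$, uniformly in the local dimensions. This proves Theorem 3. ∎

### Example: systems with a saturated orthogonal array

Equality holds in Eq. (14) when the strings form an orthogonal array of strength two. Such arrays exist for qubits whenever $n+1\ge4$ is the order of a Hadamard matrix. They also exist for prime powers $d$ when $n=(d^j-1)/(d-1)$ with $j\ge2$ [15]. In these cases $\Delta=B$, and the error factor in Eq. (2) improves to $e^{O(\ln^3n)}$.

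## POLYNOMIAL INVARIANTS

The SLOCC invariants are the polynomials in the amplitudes that are invariant under $\bigotimes_k\mathrm{SL}(d_k,\mathbb C)$. Their degrees restrict topological phases [5,8], so Theorem 1 constrains these degrees in turn. For three-fold tensors of growing dimension, exponential degree lower bounds were proved by Derksen and Makam [17]. The following statement concerns a growing number of particles, and all divisors in a range.

**Corollary.** Every set of homogeneous generators of the SLOCC invariants contains, for each $m\le\Delta e^{-C\ln^3n}$, an element of positive degree divisible by $m$. For large $n$, a minimal generating set has at least $\Delta e^{-O(\ln^3n)}$ different degrees.

*Proof.* Let $|\psi\rangle$ be maximally entangled with phase $1/m$. By the Kempf–Ness theorem [18], its SLOCC orbit is closed. Some generator $I$ of positive degree $g$ is therefore nonzero on it. Invariance gives $I(\psi)=e^{2\pi ig/m}I(\psi)$, so $m$ divides $g$.

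Derksen's bounds [19] imply that the ring is generated in degrees at most $e^{O(n\ln n)}$; see Ref. [20] for their application to tensors. Each degree in a minimal generating set thus has $O(n\ln n)$ prime factors. Every prime up to $Q=\Delta e^{-C\ln^3n}$ divides one of these degrees. There are $\Omega(Q/\ln Q)$ such primes, and $\ln Q=O(n\ln n)$. ∎

Some states have topological phases even though all SLOCC invariants of positive degree vanish on them [5,7]. Theorem 2 limits what these states can add. After $O(\ln n)$ qudits have been appended, each of their phases is also the purely geometric phase of a state that an SLOCC invariant detects.

## CONCLUSIONS

We have shown that the topological phases of any system of qudits with bounded dimensions lie between two Farey sets, whose orders differ by a quasi-polynomial factor. The scale of both is a maximal determinant, which we have evaluated up to a subexponential factor. Maximally entangled states with only $O(n)$ product terms already fill the smaller set, and they do so under time-independent local Hamiltonians.

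Several questions remain. First, the results are asymptotic, and they do not give the exact list for a small system such as eight qubits. Secondly, our states have a phase group that contains $1/m$, but we have not shown that this group can be made to have exactly order $m$ whenever $L$ divides $m$. Thirdly, we do not know whether the factor $e^{C\ln^3n}$ can be reduced to a polynomial, or whether the extra qudits in Theorem 2 are needed. Finally, all statements concern exact states and exact local evolutions. The largest denominator that can be resolved at a given noise level is a separate problem.
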